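\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{{\cal F}}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfs}{\mathsf s}
\newcommand{\Op}{\mathrm{Op}_\hbar}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{WKB Quantization of Symplectic Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the connected symplectic Lie groups which can be quantized by a left-invariant oscillatory three-point kernel with analytic proper phase. They are the simply connected solvable groups with injective moment map, and they include all exponential symplectic groups. On each of them we construct an exactly associative kernel whose phase is the area of a triangle.
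\end{abstract}

\section*{Introduction}

Let $(M,\omega)$ be a connected real analytic symplectic manifold of dimension $2n$, with Liouville measure $dx$. We study products of the form
\begin{equation}\label{PROD}
u\star_\hbar v(x)=\frac1{(2\pi\hbar)^{2n}}\int_{M\times M}A(x,y,z)\,e^{\frac i\hbar S(x,y,z)}\,u(y)\,v(z)\,dy\,dz,
\end{equation}
where the phase $S$ and the amplitude $A$ are independent of $\hbar$. On a symplectic vector space, $S=2\omega(y-x,z-x)$ and $A=4^n$ give the Weyl product. Rieffel \cite{R1} used it to deform algebras on which $\R^{2n}$ acts, and asked for analogous formulae for other groups \cite{R2}. This leads one to look for left-invariant products (\ref{PROD}) on a {\bf symplectic Lie group}, that is, a connected Lie group with a left-invariant symplectic form.

Bieliavsky and Massar \cite[Theorem 3.1]{BM} found such a product on the Iwasawa subgroup $AN$ of $SU(1,n)$. Their theorem was extended to certain extensions of Abelian groups by Bieliavsky, Bonneau and Maeda \cite{BBM}, and to all negatively curved K\"ahlerian groups by Bieliavsky and Gayral \cite{BG}; see \cite{B2} for a recent account. These kernels are assembled from those of particular solvable symmetric spaces \cite{B1}. Further semidirect products have been treated by a Kohn--Nirenberg calculus \cite{BGNT1,BGNT2}, whose kernels are singular distributions.

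Here we find all the groups for which a formula of type (\ref{PROD}) exists, in the following sense. Write $d_1S,d_2S,d_3S:M^3\to T^*M$ for the partial differentials of $S$.

\medskip
\noindent{\bf Definition.} {\em A {\bf WKB kernel} is a pair of real analytic functions $S:M^3\to\R$ and $A:M^3\to\C\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(K1)] For every $x$, the point $(x,x)$ is a nondegenerate critical point of $S(x,\cdot,\cdot)$, with critical value $0$. The stationary phase expansion $\sum_k\hbar^kc_k(u,v)(x)$ of (\ref{PROD}) at this point is an associative formal product, with $c_0(u,v)=uv$ and $c_1(u,v)-c_1(v,u)=i\{u,v\}$.
\item[(K2)] For $j\neq k$, the map $(d_jS,d_kS):M^3\to T^*M\times T^*M$ is proper.
\end{enumerate}
The kernel is {\bf strict} if, for every $\hbar>0$, formula (\ref{PROD}) extends from $C_c^\infty(M)$ to a continuous associative product on $L^2(M)$.}
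\medskip

Condition (K2) says that the kernel oscillates faster and faster when one of the three points leaves for infinity. If $G$ is a simply connected symplectic Lie group, let $\hat\g$ be the $(2n+1)$-dimensional space of functions on $G$ whose Hamiltonian flows consist of left translations. The {\bf moment map} is the evaluation map $\mu:G\to\hat\g^*$.

\medskip
\noindent{\bf Main Theorem.} {\em For a symplectic Lie group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is simply connected and solvable, and its moment map is injective.
\item[(b)] $G$ carries a left-invariant WKB kernel.
\item[(c)] $G$ carries a left-invariant strict WKB kernel.
\end{enumerate}}

Condition (a) holds for every exponential group and every simply connected unimodular group, whatever the invariant symplectic form (Proposition \ref{CLASS}). No K\"ahler structure, symmetric space or Lagrangian ideal is needed. Lagrangian ideals can fail to exist even for nilpotent groups \cite{BC}. The plan is the following.

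\begin{enumerate}
\item[\ref{SDAR}] {\bf Triangular Darboux charts}\\
Assuming (a), we build a global Darboux chart adapted to a chain of ideals. Global Darboux charts on solvable coadjoint orbits are due to Pedersen \cite{P}. We need one which is both triangular and equivariant under a torus.
\item[\ref{SMID}] {\bf The phase and the amplitude}\\
The translates of the map $-\mathrm{id}$ of this chart define midpoints on $G$. We take for $S(x,y,z)$ the area of the triangle with midpoints $x,y,z$, and for $A$ the square root of a Jacobian. On symmetric spaces this phase is Weinstein's \cite{W}, and this amplitude appears in \cite{BG}. Reflections on general symplectic manifolds were used for semiclassical purposes by Karasev \cite{Ka}.
\item[\ref{SQ}] {\bf Strict quantization}\\
We prove (a)$\Rightarrow$(c) by identifying $(L^2(G),\star_\hbar)$ with the Hilbert--Schmidt operators (Theorem \ref{THM}). The use of weighted parity operators follows \cite{Gr,U,BG}. The main point is that the resulting calculus is exactly unitary.
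\item[\ref{SCONV}] {\bf The converse}\\
We prove (b)$\Rightarrow$(a). The link between WKB phases and symplectic groupoids is classical \cite{W,KO}, and is known at the formal level from \cite{CDF,Kb}. We show that (K1) and (K2) force the groupoid to be $M\times M$ globally.
\item[\ref{SEX}] {\bf Two special cases}
\item[\ref{SREM}] {\bf Remarks on the scope of the result}
\end{enumerate}

\section{Triangular Darboux charts}\label{SDAR}
\subsection{Conventions and first examples}

We set $i_{X_f}\omega=df$ and $\{u,f\}=X_fu$, so that $\{q,p\}=1$ when $\omega=dq\wedge dp$. Jacobians are taken in absolute value. A map of $\R^k$ to itself is {\bf triangular} if its $j$-th component depends only on the first $j$ variables. Such a map is a diffeomorphism as soon as each $j$-th component is a diffeomorphism of $\R$ in the $j$-th variable.

Let $G$ be a simply connected symplectic Lie group. Then $\hat\g$ is a Lie algebra for the Poisson bracket, and $\mu$ is an equivariant covering of a coadjoint orbit $\cal O$, open in the hyperplane $\{\xi\in\hat\g^*:\xi(1)=1\}$. Thus $\cal O$ is a connected component of the set where the Poisson tensor of this hyperplane is nondegenerate.

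\begin{lem}\label{SOLV}
If $G$ is contractible and $\mu$ is injective, then $G$ is solvable.
\end{lem}
\Pf
The group $G$ acts faithfully on $\hat\g$, so a Levi factor of $G$ is linear and contractible. A nontrivial connected semisimple linear group has a nontrivial maximal compact subgroup, and is therefore not contractible.
\EPf

\begin{prop}\label{CLASS}
Condition (a) holds if $G$ is exponential, or if $G$ is simply connected and unimodular.
\end{prop}
\Pf
In the first case $\hat\g$ is exponential, so its coadjoint orbits are simply connected \cite{Be}. In the second case the determinant of the Poisson tensor is an invariant polynomial on the hyperplane. It is constant on $\cal O$, hence everywhere. So $\cal O$ is the whole hyperplane, $\mu$ is a diffeomorphism onto it, and Lemma \ref{SOLV} applies.
\EPf

\subsection{Passing to a split group}

Until the end of Section \ref{SQ} we assume (a). We write $M$ for the symplectic manifold $G$, and $e$ for its unit. A solvable group is {\bf split} if its adjoint representation is triangular over $\R$. The next lemma uses the familiar device of removing the rotational part of a solvable group.

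\begin{lem}
There are a connected split solvable group $H$ and a compact torus $T$, both acting on $M$ by analytic symplectomorphisms, such that $H$ is simply transitive, $T$ fixes $e$ and normalizes $H$, and $G\subset HT$.
\end{lem}
\Pf
Identify $M$ with $\cal O$, and $G$ with a subgroup of $GL(\hat\g)$. Let $\bar G$ be the identity component of its real Zariski closure. It consists of Lie algebra automorphisms fixing $1$, so it acts symplectically on $\cal O$. By the structure theory of solvable algebraic groups \cite{Bo}, $\bar G=T\ltimes D$, where $T$ is a maximal compact subgroup and a torus, and $D$ is connected and triangular over $\R$. Moreover $[\bar\g,\bar\g]=[\g,\g]\subset\mathfrak d$.

As $M$ is simply connected, the stabilizer of $e$ is connected and its fundamental group maps onto $\pi_1(\bar G)=\pi_1(T)$. It therefore contains a torus of dimension $\dim T$. After conjugating $T$, we may assume that $T$ fixes $e$.

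Let $\h$ be the projection of $\g$ to $\mathfrak d$ along $\mathfrak t$. It contains $[\bar\g,\bar\g]$, so it is the Lie algebra of a connected normal subgroup $H\subset D$ of $\bar G$, and $G\subset HT$. The orbit $He$ is thus all of $M$. Since $\dim H\le2n$, the orbit map is a covering, hence a diffeomorphism.
\EPf

Let $\hat\h$ be the space of Hamiltonians of the action of $H$, constants included. Choose a maximal chain $\R=\hat\h_0\subset\dots\subset\hat\h_N=\hat\h$ of $HT$-invariant subspaces. By Lie's theorem each quotient has dimension $1$ or $2$, and $HT$ acts on it through a real or complex character. As $H$ is split, it acts by positive scalars. Hence $\hat\h_j=\hat\h_{j-1}\oplus V_j$, where $V_j$ is an irreducible $T$-module of functions vanishing at $e$. For $f,g\in V_j$, the bracket $\{f,g\}$ is proportional modulo $\hat\h_{j-1}$ both to $f$ and to $g$. Therefore
\begin{equation}\label{ABEL}
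\{V_j,V_j\}\subset\hat\h_{j-1}.
\end{equation}
Let $F_j:M\to V_j^*$ be the evaluation map, and let $M_j$ be the image of the submersion $(F_1,\dots,F_j)$. It is an open set, to which the Poisson structure and the action of $HT$ descend.

\begin{lem}\label{TOWER}
The map $M\to M_N$ is a diffeomorphism. For each $j$, either $M_j=M_{j-1}\times V_j^*$, or $V_j=\R f$ and $M_j=\{f>\nu\}$ for an analytic function $\nu$ on $M_{j-1}$.
\end{lem}
\Pf
Suppose that the stabilizer in $H$ of $0\in M_{j-1}$ is connected. It acts on $V_j^*$ by translations and positive homotheties, and the fibre of $M_j$ over $0$ is an open orbit. This fibre is therefore $V_j^*$ or a half-space. It is $T$-invariant, so a half-space occurs only if $\dim V_j=1$. The other fibres are obtained from it by the analytic action of $H$. Since the fibre is simply connected, the stabilizer of $0\in M_j$ is connected, and the induction continues. For $j=N$ this stabilizer is also discrete, hence trivial.
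\EPf

\subsection{The chart}

\begin{prop}\label{DARBOUX}
There are a basis $1,f_1,\dots,f_{2n}$ of $\hat\h$, an analytic diffeomorphism $r:M\to\R^{2n}$ with $r(e)=0$, and a fixed point free involution $j\mapsto j^*$ of $\{1,\dots,2n\}$, with the following properties. Let $\F_j$ be the algebra of analytic functions of $r_1,\dots,r_j$.
\begin{enumerate}
\item[(i)] $\omega=\sum_{j<j^*}dr_j\wedge dr_{j^*}$.
\item[(ii)] In this chart $T$ acts linearly and $H$ acts by triangular maps. Each space $\mathrm{span}(1,f_1,\dots,f_j)$ is $H$-invariant.
\item[(iii)] $f_j\in\F_j$, and $f_j\to+\infty$ when $r_j\to+\infty$. The function $d_j=\partial f_j/\partial r_j$ is positive and Poisson commutes with $\F_j$.
\end{enumerate}
\end{prop}
\Pf
By induction on $j$, we construct $T$-equivariant analytic maps $R_i:M_i\to V_i^*$ for $i\le j$. We call them blocks, and require the following.
\begin{itemize}
\item $(R_1,\dots,R_i)$ is a diffeomorphism of $M_i$ onto $V_1^*\times\dots\times V_i^*$ fixing $0$, and $\partial R_i/\partial F_i$ is a positive scalar function.
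\item Each block is either {\bf central}, that is, it commutes with $R_1,\dots,R_j$, or {\bf paired}, that is, it has constant nondegenerate brackets with exactly one block (possibly itself) and commutes with the others.
\end{itemize}

Suppose this done for $j-1$. Write $M_{j-1}=W\times Z$, where $W$ carries the paired blocks and $Z$ the central ones. For $f\in V_j$, the vector field $\{f,\cdot\}$ on $M_{j-1}$ is complete and preserves the Poisson structure. It preserves the Casimir functions, so it projects to a complete field $\delta_f$ on $Z$. The difference $\{f,\cdot\}-\delta_f$ is a symplectic vector field on each $W\times\{\zeta\}$. It equals $\{u_f,\cdot\}$ for a unique analytic function $u_f$ vanishing on $\{0\}\times Z$. Put $f'=f-u_f$. Then
$$\{f',\cdot\}=\delta_f\quad\mbox{on functions on }M_{j-1}.$$
By (\ref{ABEL}), $\Gamma(f,g)=\{f',g'\}$ is a function on $M_{j-1}$. By the Jacobi identity it commutes with the coordinates of $W$, so it is a function on $Z$. Consequently the fields $\delta_f$ commute.

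We shall use homogeneity as follows. Let $E_i\subset T^*M$ be the subbundle spanned by $d\hat\h_i$, and let $\perp$ refer to the Poisson tensor. Trivialize $E_i/E_{i-1}$ by $dF_i$ or by $dR_i$. In either trivialization $H$ acts by positive scalars. Hence an $H$-invariant pairing between two such quotients is a positive function times its value at $e$.

\smallskip
{\em First case: all the $\delta_f$ vanish.} The bundle $E_j\cap E_{j-1}^\perp$ is spanned by the $df'$ and the differentials of the central blocks. The Poisson tensor on it induces the pairing $\Gamma$ on $E_j/E_{j-1}$. So $\Gamma=\rho\,\Gamma_e$ for a positive $T$-invariant function $\rho$ on $Z$, where we take $\rho=1$ if $\Gamma_e=0$. By irreducibility, $\Gamma_e$ is zero or nondegenerate. If $M_j=M_{j-1}\times V_j^*$, set
$$\langle R_j,f\rangle=\rho^{-1/2}f'.$$
This block is central or paired with itself.

Otherwise $M_j=\{f'>\nu'\}$ with $\nu'=\nu-u_f$. The flows of the elements of $\hat\h_{j-1}$ preserve $M_j$ and $f'$, hence $\nu'$. Their vector fields span the directions of $W$, so $\nu'$ is a function on $Z$. Then $R_j=\log(f'-\nu')-\log(-\nu'(0))$ is a central block.

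\smallskip
{\em Second case: some $\delta_f$ is not zero.} Let $R_k$ be the first central block which is not annihilated by all the $\delta_f$. The bundle $E_k\cap E_{j-1}^\perp$ is spanned by the differentials of the central blocks of index at most $k$, and those of index less than $k$ are orthogonal to $E_j$. The Poisson tensor thus induces an invariant pairing of $E_j/E_{j-1}$ with $E_k/E_{k-1}$. It follows that
$$\delta_fR_k=\rho\,Jf,$$
where $\rho>0$ and $J:V_j\to V_k^*$ is a nonzero $T$-equivariant linear map, hence an isomorphism.

The fields $\delta_f$ integrate to a block triangular action of the vector group $V_j$ on $Z$, which fixes the blocks preceding $R_k$. For given values of these blocks, the induced action on $V_k^*$ has open orbits. It is therefore transitive, and it is free because $V_k^*$ is simply connected. So each $\zeta\in Z$ is uniquely of the form $\exp(\delta_f)\zeta_0$ with $R_k(\zeta_0)=0$, and $f$ depends only on the blocks of index at most $k$.

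Replace $R_k(\zeta)$ by $Jf$, and replace $R_i(\zeta)$ by $R_i(\zeta_0)$ for each central $i>k$. This is a $T$-equivariant block triangular diffeomorphism of $Z$. Its $k$-th diagonal block is $\rho^{-1}$. The later ones are positive scalars because $\exp(\delta_f)$ comes from an element of $H$. In the new coordinates, $\delta_f$ is the constant field $Jf$ along $R_k$.

Regard $\Gamma$ as a $2$-form along $R_k$. It is closed since $\dim V_k\le2$. The radial homotopy formula gives functions $l_f$ on $Z$, vanishing at $0$ and depending linearly and equivariantly on $f$, with $\delta_fl_g-\delta_gl_f=\Gamma(f,g)$. Set
$$\langle R_j,f\rangle=f'-l_f.$$
This block is paired with $R_k$ and commutes with all other blocks, itself included.

It remains to exclude half-lines in this case. If $\dim V_j=1$, choose $g\in\hat\h_{j-1}$ with $dg=dR_k$ at $0\in M_{j-1}$. Along the fibre of $M_j$ over $0$, the Hamiltonian field of $g$ equals that of $R_k$, which is a nonzero constant vector tangent to the fibre. This field is complete, so the fibre is a whole line. The induction step is finished.

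\smallskip
For $j=N$ no block is central, because $M$ is symplectic. Choose dual bases in spaces $V_k,V_j$ whose blocks are paired, and a symplectic basis when a block is paired with itself. In the half-line case keep the generator given by Lemma \ref{TOWER}. List these bases in order as $f_1,\dots,f_{2n}$, and let $r_1,\dots,r_{2n}$ be the corresponding components of the blocks. This gives (i). Since all the diagonal blocks involved are positive scalars, it also gives (ii) and (iii), except for the last assertion.

For that assertion, note that $\{d_j,r_i\}=\partial\{f_j,r_i\}/\partial r_j$. This vanishes for $i<j$, because $\{f_j,r_i\}\in\F_i$ by (ii). It vanishes for $i=j<j^*$, because then $\{f_j,r_j\}=0$. If $j>j^*$, the block containing $r_j$ was paired when it was introduced and was never changed afterwards. So $d_j$ is either $1$ or the function $\rho^{1/2}$ of the first case, and it commutes with $r_j$.
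\EPf

\section{The phase and the amplitude}\label{SMID}
\subsection{Midpoint structures}

In this subsection $M$ is any analytic symplectic manifold diffeomorphic to $\R^{2n}$.

\begin{dfn}
A {\bf midpoint structure} on $M$ is an analytic family $(s_x)_{x\in M}$ of symplectic involutions with $s_xx=x$, such that
\begin{enumerate}
\item[(i)] $(x,b)\mapsto(b,s_xb)$ is a diffeomorphism of $M^2$;
\item[(ii)] the equations
\begin{equation}\label{TRI}
s_xb=c,\qquad s_yc=a,\qquad s_za=b
\end{equation}
define a diffeomorphism $\Phi:(x,y,z)\mapsto(a,b,c)$ of $M^3$.
\end{enumerate}
\end{dfn}

The symmetric space identity $s_xs_ys_x=s_{s_xy}$ is not required. Choose a primitive $\vartheta$ of $\omega$, and define $\Theta_x$ by $d\Theta_x=s_x^*\vartheta-\vartheta$ and $\Theta_x(x)=0$. With the notation (\ref{TRI}), put
\begin{equation}\label{SA}
S(x,y,z)=\Theta_x(b)+\Theta_y(c)+\Theta_z(a),\qquad A=(\mathrm{Jac}\,\Phi)^{1/2}.
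\end{equation}
The number $\Theta_x(b)$ is the integral of $\vartheta$ along any path from $b$ to $c$ through $x$ which is reversed by $s_x$. So $S$ is the symplectic area of a triangle with vertices $a,b,c$ and midpoints $x,y,z$. In particular, $S$ is independent of $\vartheta$ and totally skewsymmetric, while $A$ is totally symmetric. Both are invariant under every {\bf automorphism}, that is, every symplectomorphism $\phi$ with $\phi s_x\phi^{-1}=s_{\phi x}$ for all $x$.

\begin{lem}\label{DS}
There is a map $\xi:M^2\to T^*M$, with $\xi(x,b)\in T_x^*M$, such that
$$d_1S=\xi(x,b),\qquad d_2S=\xi(y,c),\qquad d_3S=\xi(z,a).$$
If the flow of $f$ consists of automorphisms, then
\begin{equation}\label{XI}
\langle\xi(x,b),X_f\rangle=f(s_xb)-f(b).
\end{equation}
\end{lem}
\Pf
Consider $\Theta_x(b)$ and $c=s_xb$ as functions of $(x,b)$, and set $\lambda=d\Theta+b^*\vartheta-c^*\vartheta$. This form vanishes when $dx=0$, so $\lambda=\langle\xi(x,b),dx\rangle$ for some $\xi$. Summing over the three sides of the triangle gives $dS$.

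The form $\lambda$ is independent of $\vartheta$, hence invariant under the diagonal flow of $f$. If $X$ generates this flow, then $d\,i_X\lambda=-i_Xd\lambda=d(f(c)-f(b))$. Both sides of (\ref{XI}) vanish for $b=x$, so they are equal.
\EPf

\subsection{An invariant midpoint structure}

We return to the group $G$. Let $s$ be the map $-\mathrm{id}$ in the chart $r$, and let $\phi_j^t\in H$ be the flow of $f_j$. Put
$$h_t=\phi_{2n}^{t_{2n}}\cdots\phi_1^{t_1},\qquad\kappa=\prod_jd_j(e),$$
$$m_j=(d_j+d_j\circ s)^{1/2},\qquad m=\kappa^{-1/2}\prod_jm_j .$$
The $t_j$ are coordinates of the second kind on $H$, adapted to a chain of ideals. They are therefore global, and $dt$ is a left Haar measure. Comparing at $e$, we see that $x=h_te$ satisfies $dx=\kappa\,dt$. For $x=he$ with $h\in H$, define
$$s_x=hsh^{-1},\qquad m_x=m\circ h^{-1}.$$

\begin{prop}\label{MID}
The $s_x$ form a $G$-invariant midpoint structure. The functions (\ref{SA}) have the following properties.
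\begin{enumerate}
\item[(i)] If $L$ is the differential of $s_zs_ys_x$ at its fixed point $b$, then
\begin{equation}\label{AMP}
A(x,y,z)=m_x(b)\,m_y(c)\,m_z(a)\,|\det(1-L)|^{-1/2}.
\end{equation}
\item[(ii)] $S$ satisfies (K2), and $(x,x)$ is the only critical point of $S(x,\cdot,\cdot)$.
\item[(iii)] $S=2\omega(y-x,z-x)$ up to terms of order three in $y-x$ and $z-x$, and $A(x,x,x)=4^n$.
\end{enumerate}
\end{prop}
\Pf
Since $T$ commutes with $s$, the family $(s_x)$ is invariant under $HT\supset G$. Let
$$Y_j=\{(b,c)\in M^2:\ r_i(b)+r_i(c)=0\mbox{ whenever }i^*>j\}.$$
Then $Y_0$ is the graph of $s$, and $Y_{2n}=M^2$. The flow $\phi_j^t$ fixes each $r_i$ with $i^*>j$. It moves $r_{j^*}$ with velocity $\pm d_j$, which is constant along the flow. Hence the diagonal flow gives a diffeomorphism $\R\times Y_{j-1}\to Y_j$. Composing these, we find that $(t,b)\mapsto(h_tb,h_tsb)$ is a diffeomorphism onto $M^2$. This is the first axiom.

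The map $s_zs_ys_x$ is triangular with negative diagonal derivatives. So $\mathrm{id}-s_zs_ys_x$ is triangular with diagonal derivatives greater than $1$, and is a diffeomorphism of $\R^{2n}$. Thus $s_zs_ys_x$ has exactly one fixed point $b$, which depends analytically on $(x,y,z)$. Together with the first axiom, this gives the second.

(i) The derivative of $\phi_j^ts\phi_j^{-t}b$ at $t=0$ is the value at $sb$ of the Hamiltonian field of $f_j-f_j\circ s$. The Jacobian matrix of these functions is triangular with diagonal entries $m_j^2$. So the Jacobian of $x\mapsto s_xb$ equals $m(b)^2$ at $x=e$, and $m_x(b)^2$ in general. Now differentiate (\ref{TRI}). The coefficient matrix of $(da,db,dc)$ has determinant $\pm\det(1-L)$, and that of $(dx,dy,dz)$ has determinant $\pm m_x(b)^2m_y(c)^2m_z(a)^2$. This gives (\ref{AMP}).

(ii) By Proposition \ref{DARBOUX}(iii), $f_j\circ s-f_j$ is a diffeomorphism of $\R$ in the variable $r_j$. By (\ref{XI}), $\xi(e,\cdot)$ is then a diffeomorphism onto $T_e^*M$. By invariance, $\xi:M^2\to T^*M$ is a diffeomorphism, and it maps the diagonal onto the zero section. If $d_2S$ and $d_3S$ stay in a compact set, then so do $y,c,z,a$, hence also $b$ and $x$. The other pairs follow by skewsymmetry. If $d_2S=d_3S=0$, then $c=y$ and $a=z$, and (\ref{TRI}) forces $x=y=z$.

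(iii) To first order along the diagonal, (\ref{XI}) gives $\xi(z,a)=2\omega(a-z,\cdot)$, and (\ref{TRI}) gives $a=y+z-x$. So $d_3S=2\omega(y-x,\cdot)$ to first order, while $S(x,y,x)=0$. Finally, $m(e)=2^n$, and $L=-1$ when $x=y=z$.
\EPf

\section{Strict quantization}\label{SQ}

Let $Q=\{j:j<j^*\}$. For $j\in Q$ write $q_j=r_j$ and $p_j=r_{j^*}$, and take $\vartheta=-\sum p_j\,dq_j$. The centre of the Poisson algebra $\F_j$ consists of the functions of the $q_i$ with $i$ in
$$I_j=\{i:\ i\le j<i^*\}.$$
In particular, $d_j$ and $m_j$ depend only on these $q_i$.

Let $\phi$ be an analytic triangular symplectomorphism. It preserves the centre of each $\F_j$, so it covers a triangular diffeomorphism $\bar\phi$ of the $q$-space $\R^n$. Moreover $\phi^*\vartheta-\vartheta=d\theta$ for a function $\theta$ of $q$. Define a unitary operator on $L^2(\R^n)$ by
$$\pi(\phi)\psi=e^{i\theta/\hbar}\,(\mathrm{Jac}\,\bar\phi)^{1/2}\,\psi\circ\bar\phi .$$
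It is determined up to a constant phase, and up to such a phase $\pi(\phi)\pi(\phi')=\pi(\phi'\phi)$. For $x=he$ and $\psi\in C_c^\infty(\R^n)$, put
$$\Omega(e)\psi(q)=m(q)\,\psi(-q),\qquad\Omega(x)=\pi(h)^{-1}\,\Omega(e)\,\pi(h).$$
These operators are symmetric because $m$ is even. Explicitly,
\begin{equation}\label{OM}
\Omega(x)\psi=m_x\,e^{i\Theta_x/\hbar}\,(\mathrm{Jac}\,\bar s_x)^{1/2}\,\psi\circ\bar s_x .
\end{equation}

We identify Hilbert--Schmidt operators with their kernels, and write $\Pi(h)k=\pi(h)k\pi(h)^{-1}$. The {\bf symbol} of $k\in C_c^\infty(\R^n\times\R^n)$ is the function
$$\sigma k(x)=\Tr(\Omega(x)k)=\int m(q)\,(\Pi(h)k)(q,-q)\,dq\qquad(x=he).$$
We call the following unitary operators {\bf elementary}: changes of variables, with the square root of the Jacobian as a factor; multiplications by $e^{i\theta/\hbar}$; and partial Fourier transforms with kernel $(2\pi\hbar)^{-1/2}e^{\pm it\ell/\hbar}$. The diffeomorphisms and the smooth real functions $\theta$ are to be independent of $\hbar$.

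\begin{lem}\label{UNIT}
The map $(2\pi\hbar)^{-n/2}\sigma$ is a finite product of elementary operators. In particular, it extends to a unitary operator from $L^2(\R^n\times\R^n)$ onto $L^2(M)$.
\end{lem}
\Pf
Let $\Sigma_j$ be the space of pairs $(q,q')$ of points of $\R^{Q\cap[1,j]}$ such that $q_i'=-q_i$ for $i\in I_j$. We use as coordinates all the $q_i$ and the remaining $q_i'$, with Lebesgue measure. Then $\Sigma_{2n}=\R^n\times\R^n$, and $\Sigma_0$ is a point. If $j\in Q$, then $\Sigma_j=\Sigma_{j-1}\times\R$, with new coordinate $q_j$. If $j\notin Q$, then $\Sigma_{j-1}$ is the hyperplane $q_{j^*}+q'_{j^*}=0$ in $\Sigma_j$. Define $P_j:C_c^\infty(\Sigma_j)\to C_c^\infty(\Sigma_{j-1})$ by
$$P_jk=\int m_jk\,dq_j\quad(j\in Q),\qquad P_jk=m_jk|_{\Sigma_{j-1}}\quad(j\notin Q).$$

Since $\phi_i^t$ covers a flow on the $q$-space, we have $f_i=\langle p,v_i(q)\rangle+w_i(q)$. Then $\bar\phi_i^t$ is the flow of $v_i$, and one may take $\theta=\int_0^tw_i\circ\bar\phi_i^\tau\,d\tau$. Let $i\le j$. As $f_i\in\F_j$, the data $v_i,w_i$ involve only the $q_l$ with $l\le j$, and the flow fixes every $q_l$ with $l^*>j$. The formula for $\Pi(\phi_i^t)$ therefore defines a unitary operator $\Pi_j(\phi_i^t)$ on $L^2(\Sigma_j)$, which commutes with $m_j$. For $i<j$ the same remarks apply to $j-1$, and give
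$$P_j\,\Pi_j(\phi_i^t)=\Pi_{j-1}(\phi_i^t)\,P_j .$$
Since $\Pi(h_t)=\Pi(\phi_1^{t_1})\cdots\Pi(\phi_{2n}^{t_{2n}})$, we obtain
$$\kappa^{1/2}\,\sigma k(h_te)=P_1\Pi_1(\phi_1^{t_1})\,P_2\Pi_2(\phi_2^{t_2})\cdots P_{2n}\Pi_{2n}(\phi_{2n}^{t_{2n}})\,k .$$
As $dx=\kappa\,dt$, it suffices to examine the maps
$$U_j:L^2(\Sigma_j)\to L^2(\R\times\Sigma_{j-1}),\qquad U_jk(t,\cdot)=P_j\Pi_j(\phi_j^t)k,$$
defined at first on test functions.

Let $j\notin Q$. The flow on $\Sigma_j$ increases $q_{j^*}+q'_{j^*}$ at the rate $d_j(q)+d_j(q')=m_j^2$, which is positive and constant along orbits. It thus gives a diffeomorphism $\R\times\Sigma_{j-1}\to\Sigma_j$, whose Jacobian is $m_j^2$ times that of the flow. Hence $U_j$ is this unitary change of variables, followed by multiplication by a phase.

Let $j\in Q$. Write $f_j=f_j|_{q_j=0}+g_j$. The first term lies in $\F_{j-1}$. The second is the integral of $d_j$ from $0$ to $q_j$, so it depends only on the $q_i$ with $i\in I_j$, which the flow fixes. Therefore
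$$U_jk(t,\cdot)=\Pi'(t)\int e^{it\ell/\hbar}\,m_j\,k\,dq_j,\qquad\ell(q)=g_j(q)-g_j(-q),$$
where $\Pi'(t)$ is a unitary change of variables on $\Sigma_{j-1}$ times a phase. We have $\partial\ell/\partial q_j=m_j^2$, and $q_j\mapsto\ell$ maps $\R$ onto $\R$ by Proposition \ref{DARBOUX}(iii). So $(2\pi\hbar)^{-1/2}U_j$ consists of the unitary change of variable $q_j\mapsto\ell$, the Fourier transform in $\ell$, and $\Pi'(t)$. This case occurs $n$ times.
\EPf

We denote by $\Op$ the inverse of $\sigma$.

\begin{thm}\label{THM}
Let $G$ satisfy (a), and let $(S,A)$ be given by (\ref{SA}) for the midpoint structure of Proposition \ref{MID}. Then $(S,A)$ is a left-invariant strict WKB kernel. More precisely:
\begin{enumerate}
\item[(i)] For every $\hbar>0$, the product (\ref{PROD}) extends continuously to $L^2(G)$. With complex conjugation as involution, $\Op$ is a $*$-isomorphism of $(L^2(G),\star_\hbar)$ onto the Hilbert--Schmidt operators on $L^2(\R^n)$.
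\item[(ii)] The smooth vectors of the left regular representation form a Fr\'echet subalgebra $\cal E$. The space $\cal E$ is left-invariant and independent of $\hbar$, and $C_c^\infty(G)\subset{\cal E}\subset C^\infty(G)$.
\item[(iii)] For $u,v\in C_c^\infty(G)$, the expansion $u\star_\hbar v\sim\sum\hbar^kc_k(u,v)$ holds to all orders in $L^2(G)$.
\item[(iv)] For such $u,v$, the operator norm $\|\Op(u)\|$ is continuous in $\hbar$ and tends to $\|u\|_\infty$ as $\hbar\to0$. Moreover
$$\big\|(i\hbar)^{-1}[\Op(u),\Op(v)]-\Op(\{u,v\})\big\|\to0.$$
\end{enumerate}
\end{thm}
\Pf
(i) By Lemma \ref{UNIT}, $\Op=(2\pi\hbar)^{-n}\sigma^*$. Since $\Omega(x)$ is symmetric, it follows that $\Op(\bar u)=\Op(u)^*$ and
\begin{equation}\label{TR2}
\Tr\big(\Op(w)\Op(u)\big)=(2\pi\hbar)^{-n}\int wu\,dx .
\end{equation}
It also follows that $\Op(u)\psi=(2\pi\hbar)^{-n}\int u(x)\,\Omega(x)\psi\,dx$ for test functions $u$ and $\psi$.

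Let $u,v,w\in C_c^\infty(M)$, and consider the trace class operator $K=\Op(w)\Op(u)\Op(v)$. Put $\phi=s_zs_ys_x$. By (\ref{OM}), $\Omega(x)\Omega(y)\Omega(z)\psi=g\cdot\psi\circ\bar\phi$, where $g$ is smooth in all variables. At the fixed point $q_0=q(b)$ of $\bar\phi$ we have
$$g(q_0)=m_x(b)\,m_y(c)\,m_z(a)\,|\det\bar\phi'(q_0)|^{1/2}\,e^{iS(x,y,z)/\hbar}.$$
Let $\Delta_\varepsilon$ be the operator with kernel $\chi(q)\tau_\varepsilon(q-q')\chi(q')$, where $\chi$ is a cutoff function and $\tau_\varepsilon$ is a mollifier. Then $K\Delta_\varepsilon$ has a smooth compactly supported kernel, and its trace is
$$(2\pi\hbar)^{-3n}\int w(x)u(y)v(z)\Big(\int g(q)\,\chi(\bar\phi q)\,\tau_\varepsilon(\bar\phi q-q)\,\chi(q)\,dq\Big)dx\,dy\,dz .$$
As in Proposition \ref{MID}, $\mathrm{id}-\bar\phi$ is a diffeomorphism. So, as in the Atiyah--Bott formula, the inner integral tends to
$$g(q_0)\,\chi(q_0)^2\,|\det(1-\bar\phi'(q_0))|^{-1},$$
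locally uniformly in $(x,y,z)$. On the other hand, the $\Delta_\varepsilon$ are uniformly bounded and tend strongly to $\chi^2$, so $\Tr(K\Delta_\varepsilon)\to\Tr(K\chi^2)$.

The symplectic map $L$ acts by $\bar\phi'(q_0)$ on the $q$-space, and by its inverse transpose on the fibre. Hence
$$|\det(1-L)|=\det(1-\bar\phi'(q_0))^2\,|\det\bar\phi'(q_0)|^{-1}.$$
Letting $\chi$ increase to $1$ and using (\ref{AMP}), we get
$$\Tr K=(2\pi\hbar)^{-3n}\int A\,e^{iS/\hbar}\,w(x)u(y)v(z)\,dx\,dy\,dz .$$
By (\ref{TR2}), this says that $\sigma(\Op(u)\Op(v))$ is the function (\ref{PROD}). This proves (i), together with the bound
\begin{equation}\label{BOUND}
\|u\star_\hbar v\|_2\le(2\pi\hbar)^{-n/2}\|u\|_2\|v\|_2 .
\end{equation}

(ii) Since $S$ and $A$ are invariant, $G$ acts on $L^2(G)$ by automorphisms. The assertion follows from (\ref{BOUND}), the Leibniz rule and Sobolev's lemma.

(iii) By Proposition \ref{MID} and the stationary phase theorem \cite[\S7.7]{H}, the expansion holds uniformly on compact sets. It remains to show that $u\star_\hbar v$ is $O(\hbar^\infty)$ in $L^2$ outside some compact set.

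Call a family $k_\hbar\in L^2(\R^d)$ {\bf localized} if its norm grows at most like a power of $1/\hbar$, and if its spectral measures for all the coordinates $q_i$ and all the operators $\hbar D_i=-i\hbar\,\partial/\partial q_i$ have mass $O(\hbar^\infty)$ outside a fixed bounded interval. Test functions are localized. The property is clearly preserved by partial Fourier transforms, and by composition of kernels.

The other elementary operators preserve it too. Indeed, up to $O(\hbar^\infty)$ a localized family equals $\chi(q)\chi(\hbar D)k_\hbar$ for some cutoff $\chi$. This is a superposition of waves $\chi(q)e^{i\langle p,q\rangle/\hbar}$ with $p$ bounded. After a change of variables or a multiplication by a phase, the supports and the gradients of the phases remain bounded. Integration by parts then shows that the Fourier transform is $O((\hbar/|p'|)^\infty)$ at large momenta $p'$. By Lemma \ref{UNIT}, $u\star_\hbar v=\sigma(\Op(u)\Op(v))$ is therefore localized in the coordinates $t$. This proves (iii).

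We can now check (K1). By (i), (iii) and (\ref{BOUND}), the formal product is associative. By Proposition \ref{MID}(iii), $c_0(u,v)=uv$ and
$$c_1(u,v)=\tfrac i2\{u,v\}+(Xu)v+u(X'v)+c_1(1,1)uv$$
for some vector fields $X,X'$. Associativity at order $\hbar$ forces $X=X'=0$.

(iv) Continuity for $\hbar>0$ follows from Lemma \ref{UNIT}, since elementary operators are strongly continuous in $\hbar$. The inequality $\|u\star_\hbar v\|_2\le\|\Op(u)\|\,\|v\|_2$ and (iii) give $\liminf\|\Op(u)\|\ge\|u\|_\infty$.

Let $C>\|u\|_\infty$. Adjoin a unit to the formal algebra $C_c^\infty(G)[[\hbar]]$. There $C^2-\bar u\star u$ has a real square root, which is found order by order. Truncate it at a high order and apply $\Op$. By (iii), $C^2-\Op(u)^*\Op(u)$ is the square of a selfadjoint operator, up to $O(\hbar)$. So $\limsup\|\Op(u)\|\le C$. The last assertion follows from (iii) and this bound, applied to the $c_k(u,v)$.
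\EPf

\section{The converse}\label{SCONV}

We give $T^*M$ the Poisson bracket for which $\{x^j,\alpha_k\}=\delta^j_k$, and write $\overline M$ for $(M,-\omega)$.

\begin{thm}\label{CONV}
Let $(S,A)$ be a WKB kernel on a connected symplectic manifold $M$. Then $M$ is diffeomorphic to $\R^{2n}$, and $S$ canonically determines a symplectomorphism
$$(\sft,\sfs):T^*M\to M\times\overline M$$
which sends the zero covector at $x$ to $(x,x)$.
\end{thm}
\Pf
{\em Step 1: the unit.} Work in an analytic Darboux chart, and put $e_\beta(x)=e^{i\langle\beta,x\rangle/\hbar}$. For $x$ in a small ball and small $\beta,\gamma$, the function $S(x,y,z)+\langle\beta,y\rangle+\langle\gamma,z\rangle$ has exactly one critical point with $y,z$ in a slightly larger ball, and it is nondegenerate. The map $(\beta,\gamma)\mapsto(y,z)$ is an analytic local diffeomorphism. Let $\Psi(x,\beta,\gamma)$ be the critical value, so that $\partial_\beta\Psi=y$ and $\partial_\gamma\Psi=z$.

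Let $\chi$ be a cutoff supported in the small ball, and put $u\bullet v=(\chi u)\star_\hbar(\chi v)$. We state the formulae below at points $x$ near which $\chi=1$. The stationary phase theorem with parameters gives
\begin{equation}\label{SP}
(ue_\beta)\bullet(ve_\gamma)(x)=e^{i\Psi/\hbar}\big(B(x,\beta,\gamma)\,u(y)v(z)+O(\hbar)\big),
\end{equation}
with $B$ analytic and nowhere zero. The last factor has a full asymptotic expansion, which may be differentiated in all parameters.

Like every associative formal deformation, the formal product has a unit $1+O(\hbar)$. Let $\epsilon$ be a smooth family of functions with this asymptotic expansion. The derivatives of $e_\gamma$ at $\gamma=0$ are monomials times powers of $1/\hbar$. So all the derivatives at $\gamma=0$ of $e_{-\gamma}\cdot(\epsilon\bullet e_\gamma)-1$ are $O(\hbar^\infty)$. By (\ref{SP}), a nonzero derivative of lowest order of $\Psi(x,0,\gamma)-\langle\gamma,x\rangle$ would contribute a term of size $1/\hbar$. By analyticity we conclude first that $\Psi(x,0,\gamma)=\langle\gamma,x\rangle$, and then that $B(x,0,\gamma)=1$.

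For $\beta=0$ the critical point therefore has $z=x$. Write $y=\sft(x,\gamma)$. Then $\sft(x,\cdot)$ is a local diffeomorphism, and $S(x,y,x)=0$. The inverse of $\sft(x,\cdot)$ is
$$\eta(x,y)=d_1S(x,y,x)=-d_3S(x,y,x).$$
The $yy$ block of the Hessian vanishes at this critical point, so $B(x,0,\gamma)=1$ implies
\begin{equation}\label{ETALE}
A(x,y,x)^2=\big(\det\partial_y\eta(x,y)\big)^2 .
\end{equation}
With the determinant taken relative to Liouville volumes, both sides are analytic on $M^2$. So $S(x,y,x)=0$ and (\ref{ETALE}) hold everywhere. Since $A$ has no zero, $\eta(x,\cdot):M\to T_x^*M$ is a local diffeomorphism. It is proper by (K2), hence a diffeomorphism. Thus $M\cong\R^{2n}$, and $\sft$ extends analytically to $T^*M$ by $\sft(\eta(x,y))=y$.

In the same way $S(x,x,z)=0$, and $\eta'(x,z)=d_1S(x,x,z)$ is a diffeomorphism from $M^2$ onto $T^*M$. Define $\sfs$ by $\sfs(\eta'(x,z))=z$. Both $\sft$ and $\sfs$ are trivial fibrations with fibre $M$, and both send $0\in T_x^*M$ to $x$.

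\smallskip
{\em Step 2: associativity.} Let $\varphi$ be a smooth real function, small in $C^2$. The critical point of $S(x,y,z)+\varphi(z)$ is $y=\sft(d\varphi_x)$, $z=x$. The Hessian of $\varphi$ does not affect the Hessian determinant there, because the $yy$ block is zero. This and the symmetric argument give
\begin{align*}
w\bullet(ve^{i\varphi/\hbar})&=e^{i\varphi/\hbar}\big(v\;w(\sft\,d\varphi)+O(\hbar)\big),\\
(ve^{i\varphi/\hbar})\bullet w&=e^{i\varphi/\hbar}\big(v\;w(\sfs\,d\varphi)+O(\hbar)\big).
\end{align*}
Let $w$ be a coordinate function. At the critical point in (\ref{SP}), consider the covectors
$$\alpha=d_1S\in T_x^*M,\qquad\beta=-d_2S\in T_y^*M,\qquad\gamma=-d_3S\in T_z^*M,$$
and note that $\alpha=\partial_x\Psi$. The $\bullet$-associators of the triples $(w,e_\beta,e_\gamma)$, $(e_\beta,w,e_\gamma)$ and $(e_\beta,e_\gamma,w)$ have the form $e^{i\Psi/\hbar}(B\,E+O(\hbar))$, where $E$ is respectively
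\begin{equation}\label{DEF}
w(\sft\beta)-w(\sft\alpha),\qquad w(\sfs\beta)-w(\sft\gamma),\qquad w(\sfs\alpha)-w(\sfs\gamma).
\end{equation}
By (K1), the associator of three fixed smooth functions is $O(\hbar^\infty)$. So all the derivatives of our three associators at $\beta=\gamma=0$ are $O(\hbar^\infty)$. This remains true after multiplication by $e^{-i\Psi/\hbar}$. The analytic functions (\ref{DEF}) thus have zero Taylor series. By analytic continuation, on the whole of $M^3$,
\begin{equation}\label{REL}
\sft\alpha=\sft\beta,\qquad\sfs\beta=\sft\gamma,\qquad\sfs\alpha=\sfs\gamma .
\end{equation}

\smallskip
{\em Step 3: Poisson brackets.} By Step 1, $\Psi=\langle\beta+\gamma,x\rangle+\sum C^{jk}(x)\beta_j\gamma_k$ up to cubic terms, and $B=1$ up to quadratic terms. Differentiating (\ref{SP}) in $\beta_j$ and $\gamma_k$, and comparing with (K1), gives $\{x^j,x^k\}=C^{kj}-C^{jk}$. Since $\sft^j=x^j+\sum C^{jk}\gamma_k$ to first order in $\gamma$, we obtain $\{u\circ\sft,v\circ\sft\}=\{u,v\}$ on the zero section.

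The triples $(\alpha,\beta,\gamma)$ form a Lagrangian submanifold $\Lambda\cong M^3$ of $T^*M\times\overline{T^*M}\times\overline{T^*M}$. The functions (\ref{DEF}) vanish on $\Lambda$ for every smooth $w$, hence so do their Poisson brackets. Therefore, on $\Lambda$,
\begin{gather*}
\{u\circ\sft,v\circ\sft\}(\alpha)=\{u\circ\sft,v\circ\sft\}(\beta),\qquad\{u\circ\sft,v\circ\sfs\}(\alpha)=0,\\
\{u\circ\sfs,v\circ\sfs\}(\beta)=-\{u\circ\sft,v\circ\sft\}(\gamma).
\end{gather*}
At the points $(x,y,x)$, the covector $\alpha$ is arbitrary and $\beta=0$. At the points $(x,x,z)$, the covector $\beta$ is arbitrary. It follows that $(\sft,\sfs):T^*M\to M\times\overline M$ is a Poisson map. The dimensions agree, so it is a local symplectomorphism.

\smallskip
{\em Step 4: bijectivity.} Consider the two projections
$$\Lambda\to\{(\beta,\gamma):\sfs\beta=\sft\gamma\},\qquad\Lambda\to\{(\alpha,\beta):\sft\alpha=\sft\beta\}.$$
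By (\ref{REL}), the two covectors retained determine the image of the third under the local diffeomorphism $(\sft,\sfs)$. So both projections are immersions. They are proper by (K2), and their targets are diffeomorphic to $M^3\cong\R^{6n}$. Hence they are diffeomorphisms. For each $\beta$, the relation $(\alpha,\beta,\gamma)\in\Lambda$ thus defines a diffeomorphism $\gamma\mapsto\alpha$ from $\sft^{-1}(\sfs\beta)$ onto $\sft^{-1}(\sft\beta)$. It preserves $\sfs$ and depends smoothly on $\beta$.

Fix $b,c_0\in M$. For $c$ near $c_0$ we can choose $\beta(c)$ smoothly, with $\sfs\beta(c)=c_0$ and $\sft\beta(c)=c$. The corresponding diffeomorphisms trivialize the local diffeomorphism $\sft:\sfs^{-1}(b)\to M$ near $c_0$. This map is therefore a covering. Its source is connected and its target is simply connected, so it is bijective.
\EPf

\noindent{\em Proof of the Main Theorem.} Theorem \ref{THM} gives (a)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is trivial. Assume (b). By Theorem \ref{CONV}, $G$ is contractible and $(\sft,\sfs)$ is an equivariant symplectomorphism. For $f\in\hat\g$, the functions $\langle\alpha,X_f\rangle$ and $f(\sft\alpha)-f(\sfs\alpha)$ thus generate the same flow on $T^*G$. Both vanish on the zero section, so they are equal.

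Suppose that $\mu(c)=\mu(b)$, and choose $\alpha$ with $(\sft\alpha,\sfs\alpha)=(c,b)$. Then $\alpha$ annihilates every $X_f$. So $\alpha=0$ and $b=c$. Thus $\mu$ is injective, and $G$ is solvable by Lemma \ref{SOLV}.
\EPf

The same argument shows that the geometric form of our phase is forced by its symmetry.

\begin{prop}
If the phase of a WKB kernel is totally skewsymmetric, then it is the area function (\ref{SA}) of a midpoint structure.
\end{prop}
\Pf
Here $\eta'=-\eta$, so $\sfs(\alpha)=\sft(-\alpha)$. Define $s_x(\sfs\alpha)=\sft\alpha$ for $\alpha\in T_x^*M$. This is an involution, and it is symplectic because $T_x^*M$ is Lagrangian. Step 4 gives the two axioms of a midpoint structure.

Identify $M^2$ with $T^*M$ by $\eta'$. The form $\lambda$ of Lemma \ref{DS} and the Liouville form then have the same differential. Both restrict to zero on the fibres and on the zero section, so they coincide. By (\ref{REL}) and Lemma \ref{DS}, the phase and the area have the same differential. Both vanish on the diagonal.
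\EPf

\section{Two special cases}\label{SEX}

Let $G=AN\subset SU(1,n)$, with the Iwasawa coordinates $(a,x,z)$ of \cite{BM}. The Hamiltonians are spanned by $1$, $e^{-2a}$, the components of $e^{-a}x$, and $z$. After a linear normalization, this chart has the properties listed in Proposition \ref{DARBOUX}, with $H=G$ and $T$ trivial. The $s_x$ are then the symmetries of the solvable symmetric space used in \cite{BG}, and $S$ is the phase of \cite{BM}. Formula (\ref{AMP}) gives
$$A=4^n\prod_{0\le i<j\le2}\cosh^{1/2}\big(2(a_i-a_j)\big)\,\cosh^{n-1}(a_i-a_j),$$
which is the symmetric amplitude of \cite{BG}.

Let $G$ be nilpotent and simply connected. Then $H=G$, the torus is trivial, and all the positive scalars of Section \ref{SDAR} equal $1$. No half-line occurs, and every step of the construction is polynomial. So $m=2^n$, the eigenvalues of $L$ all equal $-1$, and
$$u\star_\hbar v(x)=\frac1{(\pi\hbar)^{2n}}\int_{G\times G}e^{\frac i\hbar S(x,y,z)}\,u(y)\,v(z)\,dy\,dz$$
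with $S$ a left-invariant polynomial. Thus Weyl's formula holds on every such group, with only its phase changed.

\section{Remarks on the scope of the result}\label{SREM}

The proof of (b)$\Rightarrow$(a) uses only the leading term of the amplitude. Allowing asymptotic amplitudes $A+\hbar A_1+\cdots$ with smooth $A_k$ therefore produces no further groups. For instance, the universal cover of the complex affine group is solvable and diffeomorphic to $\R^4$, but its moment map is not injective, so it has no such kernel.

Condition (K2) cannot be omitted. Let $G=GL_k(\C)\ltimes M_k(\C)$ act on $M_k(\C)^2$ by $(q,p)\mapsto(gq,pg^{-1}+v)$. The action is affine, preserves $\mathrm{Re}\,\mathrm{tr}(dq\wedge dp)$, and is simply transitive on the set $\{\det q\neq0\}$, which has full measure. The Weyl kernel restricts to a left-invariant kernel on $G$ which satisfies (K1) and makes $L^2(G)$ an algebra. Yet $G$ is not simply connected, and for $k\ge2$ it is not solvable.

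Like the theorem of \cite{BM}, Theorem \ref{THM} concerns function algebras on the group itself. To deform an arbitrary $G$-algebra by the same integral, one has to extend (\ref{PROD}) to bounded symbols, as is done in \cite{BG} for K\"ahlerian groups. We do not prove such an extension here.

\end{document}
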